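\documentclass{article}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fpbar}{\overline{\mathbb{F}}_p}
\newcommand{\Qpbar}{\overline{\mathbb{Q}}_p}
\newcommand{\rhobar}{\bar{\rho}}
\newcommand{\gM}{\mathfrak{M}}
\newcommand{\gN}{\mathfrak{N}}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\pos}{pos}

\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{axiom}{Axiom}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\title{On the genericity of modular Serre weights\\ for $\GL_n(\Q_{p^f})$}
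\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Enns says that a generic mod $p$ representation of the Galois group of $\Q_{p^f}$ can have only generic modular Serre weights. We give a short proof, in which tame characters are viewed as points on a circle and the computations with Breuil modules are replaced by one estimate on valuations. The proof improves both of Enns's bounds by $2$.
\end{abstract}

Let $K_0/\Q_p$ be unramified of degree $f$, with residue field $k$. If $\rhobar:G_{K_0}\to\GL_n(\Fpbar)$ is a local component of an automorphic Galois representation, then automorphic forms single out a set $W(\rhobar)$ of irreducible $\Fpbar$-representations of $\GL_n(k)$, its modular Serre weights. The conjectures of \cite{Her09} and \cite{GHS} predict this set, and weight elimination is the problem of bounding it from above. The elimination theorems of \cite{EGH13} apply only to weights that are generic. Enns \cite[Theorem 8]{Enn19} dealt with the other weights, assuming only an axiom (WE) on the existence of potentially semistable lifts. He showed that when $\rhobar$ is $\delta$-generic, the members of $W(\rhobar)$ are $(\delta-2n)$-generic if $\delta\geq 2n+1$, and $(\delta-n-1)$-generic if $f=1$ and $\delta\geq n+2$.

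Enns's theorem is an ingredient in the weight elimination theorem for $\GL_n$ of Le, Le Hung and Levin \cite{LLHL}. The genericity hypothesis there was weakened in \cite{LLHLM24} through a study of Deligne--Lusztig representations. Recently Bhatt, Gee and Kisin \cite{BGK} proved an elimination theorem with no genericity hypothesis, by prismatic methods. These works reach finer conclusions, but they start from lifts that (WE) does not supply: lifts of tame types other than principal series in \cite{LLHL,LLHLM24}, and crystalline lifts in \cite{BGK}.

In this note we give a simpler proof of Enns's theorem. The original proof passes to a lattice with semisimple reduction, and makes an unramified base change for each constituent. It then uses three results on Breuil modules with descent data, taken from \cite{EGH13} and \cite{HLM17}: their existence, the correspondence between submodules and subrepresentations, and the classification in rank one. It ends with computations of base $p$ digits and their carries. We use only the existence of Kisin modules \cite{Kis06}, on which the existence of Breuil modules already rests \cite{Liu08}. We place the characters of inertia on a circle of length $p-1$. A valuation estimate shows that the characters of $\rhobar$ lie on $n$ arcs of length $n-1$, one starting at each character of the type of the lift (Proposition \ref{prop:arcs}). If the characters of $\rhobar$ are far apart, then each arc contains exactly one of them, so the characters of the type are far apart too. This gives Theorem \ref{thm:main}, in which the losses $2n$ and $n+1$ are reduced to $2n-2$ and $n-1$. Section \ref{sec:prelim} contains the definitions, Section \ref{sec:elim} the proof, and Section \ref{sec:app} a global consequence.

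Several of the ideas are borrowed. The axiom, the choice of principal series, and the use of a counting argument to match characters come from \cite{Enn19}. Indexing tame characters by fractions, and reading them off from valuations, goes back to Serre \cite[\S1]{Ser72} and Raynaud \cite{Ray74}. Estimates like \eqref{eq:frob} below are familiar from work on ramification bounds, such as \cite{CL11}, and passing to subquotients of a Kisin module is a standard device.

\subsection*{Notation}

We regard $K_0$ and a sufficiently large finite coefficient field $E/\Q_p$ as subfields of $\Qpbar$, so that their residue fields $k$ and $\F$ are subfields of $\Fpbar$. Galois representations are continuous. A tilde on a character denotes its Teichm\"uller lift. The cyclotomic character $\varepsilon$ has Hodge--Tate weight $-1$. The inertial type of a potentially semistable representation is the restriction to inertia of its (covariant) Weil--Deligne representation.

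Let $I\subset G_{K_0}$ be the inertia group. For $d\geq1$ put $e_d=p^d-1$, and let $\omega_d:I\to\Fpbar^\times$ send $g$ to the reduction of $g((-p)^{1/e_d})/(-p)^{1/e_d}$. It has order $e_d$, and $\omega_d=\omega_{d'}^{e_{d'}/e_d}$ when $d\mid d'$. Every character $I\to\Fpbar^\times$ is a power of some $\omega_d$, and $\varepsilon|_I$ reduces to $\omega_1$.

For $x$ in $\R$ or in the circle $\R/(p-1)\Z$, we write $\|x\|$ for the distance from $x$ to $(p-1)\Z$. The letter $\delta$ denotes an integer with $1\leq\delta\leq(p-1)/2$. Thus an integer $c$ satisfies $\|c\|\geq\delta$ exactly when it lies in $[\delta,p-1-\delta]$ modulo $p-1$.

\section{Preliminaries and the axiom}\label{sec:prelim}

A \emph{weight} is an irreducible $\Fpbar$-representation of $\GL_n(k)$. Every weight has the form $F(\lambda)$ for a highest weight $\lambda=(\lambda^s_j)$, where $0\leq s\leq n-1$, $j\in\Z/f\Z$ and $0\leq\lambda_j^s-\lambda_j^{s+1}\leq p-1$. The index $j$ corresponds to the embedding $z\mapsto z^{p^{-j}}$ of $k$. All we need to know about $F(\lambda)$ is that the upper triangular subgroup $B(k)$ acts on its highest weight line through the character
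\begin{equation}\label{eq:hw}
\mathrm{diag}(z_0,\dots,z_{n-1})\mapsto\prod_s z_s^{\xi_s},\qquad \xi_s=\sum_{j=1}^{f}\lambda_j^sp^{f-j}.
\end{equation}

\begin{definition}
The weight $F(\lambda)$ is \emph{$\delta$-generic} if $\|\lambda_j^s-\lambda_j^{s'}\|\geq\delta$ for all $j$ and all $s\neq s'$. It is \emph{regular} if no difference $\lambda_j^s-\lambda_j^{s+1}$ equals $p-1$.
\end{definition}

Given a sequence of integers $c=(c_j)_{j\in\Z}$ with period $d$, put
\[
\omega^c=\omega_d^{c_1p^{d-1}+c_2p^{d-2}+\dots+c_d}.
\]
This does not depend on the period chosen, and $\omega^{c+c'}=\omega^c\omega^{c'}$. Every character of $I$ equals $\omega^x$ for a unique periodic sequence $x$ with entries in $[0,p-1]$, not all $p-1$. We call these entries its \emph{digits}.

\begin{definition}\label{def:generic}
Let $\rhobar:G_{K_0}\to\GL_n(\Fpbar)$ be a representation. Write $\rhobar^{\mathrm{ss}}|_I=\bigoplus_{a=0}^{n-1}\chi_a$, and let $x^a$ be the sequence of digits of $\chi_a$. Then $\rhobar$ is \emph{$\delta$-generic} if $\|x^a_j-x^b_j\|\geq\delta$ for all $j$ and all $a\neq b$.
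\end{definition}

These agree with Definitions 1 and 2 of \cite{Enn19}; the multiset called $S_j(\rhobar^{\mathrm{ss}})$ there is $\{x^a_{-j}\}_a$.

We define the \emph{position} of a character of $I$ by
\[
\pos(\omega_d^m)=\frac{(p-1)m}{e_d}\in\R/(p-1)\Z.
\]
This is a well-defined homomorphism. For $j\in\Z$ put $\pos_j(\chi)=\pos(\chi^{p^{j-1}})$. Positions are weighted averages, in the following sense.

\begin{lemma}\label{lem:average}
Let $c$ be a periodic sequence of integers. Then $\pos_j(\omega^c)$ is the class of the real number
\[
\hat c_j=(p-1)\Bigl(\frac{c_j}{p}+\frac{c_{j+1}}{p^2}+\cdots\Bigr)=\frac{(p-1)c_j+\hat c_{j+1}}{p},
\]
and $\min_i c_i\leq\hat c_j\leq\max_i c_i$.
\end{lemma}

\begin{proof}
For $j=1$, sum the geometric series. Raising $\omega^c$ to the power $p$ replaces $(c_i)$ by $(c_{i+1})$, which gives the other $j$. The bounds hold because the coefficients $(p-1)/p^i$, $i\geq1$, have sum $1$.
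\end{proof}

We now recall Kisin's theory. Let $e=e_f$, let $K=K_0(\pi)$ with $\pi^e=-p$, and let $\Delta=\Gal(K/K_0)$. We view powers of $\omega_f$ as characters of $\Delta$. Choose $u=(\pi,\pi^{1/p},\dots)$ in the tilt $\mathbb{C}_p^\flat$, and put $t=u^e$. Let $G_\infty\supset H$ be the stabilizers of $t$ and $u$ in $G_{K_0}$, so that $G_\infty/H=\Delta$. Let $\Omega\subset\mathbb{C}_p^\flat$ be the separable closure of $k((t))$, with its valuation $v$ normalized by $v(t)=p-1$. The theory of the field of norms \cite{Win83} identifies $G_\infty$ with $\Gal(\Omega/k((t)))$. Its inertia group is $I_\infty=G_\infty\cap I$, and for $g\in I_\infty$ we have
\begin{equation}\label{eq:tame}
g(t^{m/e_d})=\omega_d^m(g)\,t^{m/e_d},\qquad \pos(\omega_d^m)=v(t^{m/e_d})\bmod (p-1).
\end{equation}
In particular $I_\infty$ and $I$ have the same tame quotient.

For a finite dimensional $\F$-representation $V$ of $G_{K_0}$, put $D(V)=(V\otimes_{\F_p}\Omega)^H$. This $k((u))$-vector space has commuting actions of $\F$ (through $V$), of $\Delta$, and of the Frobenius $\varphi$ (through the $p$th power map of $\Omega$). By Hilbert's Theorem 90, the functor $D$ is exact and $D(V)\otimes_{k((u))}\Omega=V\otimes_{\F_p}\Omega$.

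\begin{definition}
A \emph{Kisin lattice of height $\leq r$} in $D(V)$ is a $k[[u]]$-lattice, stable under $\F$ and $\Delta$, with the following property: if $A$ is the matrix of $\varphi$ in one (equivalently, any) basis of the lattice, then $A$ and $t^rA^{-1}$ have entries in $k[[u]]$.
\end{definition}

The next statement is our only input from $p$-adic Hodge theory.

\begin{theorem}[Kisin]\label{thm:kisin}
Let $\rho:G_{K_0}\to\GL_n(\mathcal{O}_E)$ be potentially semistable, with Hodge--Tate weights in $[0,r]$ and inertial type $\bigoplus_{s=0}^{n-1}\tilde\tau_s$, where each $\tau_s$ is a power of $\omega_f$. Let $\rhobar=\rho\otimes_{\mathcal{O}_E}\F$. Then $D(\rhobar)$ contains a Kisin lattice $\gM$ of height $\leq r$ such that the $\F[\Delta]$-module $\gM/u\gM$ is a direct sum of copies of the $\tau_s$.
\end{theorem}

\begin{proof}
We explain how to read this off from the usual statement. The type is trivial on the inertia group of $K$, so $\rho|_{G_K}$ is semistable. By \cite{Kis06}, the \'etale $\varphi$-module of the $\Z_p$-representation $\rho|_H$ is spanned by a unique finite free $\varphi$-stable $W(k)[[u]]$-module $\gM_\rho$ for which the cokernel of $\varphi^*\gM_\rho\to\gM_\rho$ is killed by $(u^e+p)^r$. Functoriality and uniqueness give actions of $\mathcal{O}_E$ and $\Delta$ on $\gM_\rho$. Kisin's canonical isomorphism
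\[
(\gM_\rho/u\gM_\rho)[1/p]\cong D_{\mathrm{st}}(\rho|_{G_K})
\]
respects these actions. For these facts with our normalizations, see Appendix F of \cite{EG}, by Gee and Liu, in particular Theorem F.11 and the subsection ``Hodge and inertial types''.

By the definition of the inertial type, the right side is a sum of copies of the $\tilde\tau_s$ as an $E[\Delta]$-module. As $p\nmid|\Delta|$, the same holds over $\mathcal{O}_E$ for the lattice $\gM_\rho/u\gM_\rho$. Take $\gM=\gM_\rho\otimes_{\mathcal{O}_E}\F$. It has no $u$-torsion because $\gM_\rho/u\gM_\rho$ is flat over $\mathcal{O}_E$, and it has height $\leq r$ because $u^e+p$ reduces to $t$.
\end{proof}

Lastly we state Enns's axiom. It is a condition on a representation $\rhobar:G_{K_0}\to\GL_n(\Fpbar)$ and a set of weights $W(\rhobar)$.

\begin{axiom}[\textbf{WE}]
Let $\xi_0,\dots,\xi_{n-1}\in\Z$. If some member of $W(\rhobar)$ is a Jordan--H\"older factor of $\mathrm{Ind}_{B(k)}^{\GL_n(k)}\bigl(\prod_sz_s^{\xi_s}\bigr)$, then $\rhobar$ lifts, over some $E$, to a potentially semistable representation of inertial type $\bigoplus_s\tilde\omega_f^{\xi_s}$ whose Hodge--Tate weights lie in $[-n+1,0]$.
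\end{axiom}

\section{Weight elimination}\label{sec:elim}

We first show that each character of the reduction lies close to a character of the type.

\begin{proposition}\label{prop:arcs}
Let $\rho$ be as in Theorem \ref{thm:kisin}, let $\chi:I\to\Fpbar^\times$ occur in $\rhobar^{\mathrm{ss}}\otimes_\F\Fpbar$, and let $j\in\Z$. Then for some $s$ we have
\[
\pos_j(\chi)\in\pos_j(\tau_s)+[-r,0].
\]
\end{proposition}

\begin{proof}
We may assume $j=1$: otherwise apply to the coefficients of $\rho$ an element of $\Gal(\Qpbar/\Q_p)$ that induces $z\mapsto z^{p^{j-1}}$ on $\Fpbar$.

Choose an irreducible subquotient $V=V_2/V_1$ of $\rhobar$ such that $\chi$ occurs in $V\otimes_\F\Fpbar$. With $\gM$ as in Theorem \ref{thm:kisin}, put $\gM_i=\gM\cap D(V_i)$ and $\gN=\gM_2/\gM_1$. The $\gM_i$ are saturated in $\gM$, and in a basis adapted to them the matrix of $\varphi$ is block triangular. Hence $\gN$ is a Kisin lattice of height $\leq r$ in $D(V)$. Moreover $\gN/u\gN$ is a subquotient of $\gM/u\gM$, so it too is a sum of copies of the $\tau_s$.

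Fix a basis of $\gN$, and let $A$ be the matrix of $\varphi$. For a nonzero element $x$ of $V\otimes_{\F_p}\Omega=\gN\otimes_{k[[u]]}\Omega$, let $v(x)$ be the least valuation of its coordinates. If $x$ has coordinate vector $(y_i)$, then $\varphi(x)$ has coordinate vector $A\cdot(y_i^p)$. Since $A$ and $t^rA^{-1}$ are integral,
\begin{equation}\label{eq:frob}
p\,v(x)\leq v(\varphi(x))\leq p\,v(x)+(p-1)r.
\end{equation}

As $V$ is irreducible, wild inertia acts trivially on it, so $I$ has an eigenvector $x\in V\otimes_\F\Fpbar$ with character $\chi$. We identify $V\otimes_\F\Fpbar$ with the summand of $V\otimes_{\F_p}\Fpbar$ on which the actions of $\F$ through the two factors agree. In this way $x$ becomes an element of $V\otimes_{\F_p}\Omega$ that is fixed by a positive power of $\varphi$. By \eqref{eq:frob}, the sequence $v(\varphi^i(x))$ would be strictly increasing if $v(x)>0$, and strictly decreasing if $v(x)<-r$. It is periodic, so
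\[
-r\leq v(x)\leq0.
\]

The wild inertia subgroup of $I_\infty$ fixes both $x$ and the basis of $\gN$. So the coordinates of $x$ lie in a tame extension of $k((t))$, and $v(x)=v(t^{m/e_d})$ for some $m$ and $d$. Then $t^{-m/e_d}x$ has valuation $0$, and reduces to a nonzero vector $\bar x\in(\gN/u\gN)\otimes_k\Fpbar$. By \eqref{eq:tame}, the group $I_\infty$ acts on $\bar x$ through $\chi\omega_d^{-m}$. On the other hand, $\bar x$ has a nonzero component in the $\tau_s$-isotypic summand for some $s$. The two actions of $\F$ still agree on this component, so $\chi\omega_d^{-m}=\tau_s$. Therefore $\pos(\chi)=\pos(\tau_s)+v(x)$.
\end{proof}

The main theorem follows by measuring distances on the circle. Since a $\delta$-generic weight is $\delta'$-generic for $1\leq\delta'\leq\delta$, it contains all the assertions of \cite[Theorem 8]{Enn19}.

\begin{theorem}\label{thm:main}
Suppose that $\rhobar:G_{K_0}\to\GL_n(\Fpbar)$ is $\delta$-generic with $\delta\geq n$, and that $W(\rhobar)$ satisfies Axiom (WE). Let $F(\lambda)\in W(\rhobar)$.
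\begin{enumerate}
\item If $\delta\geq2n-1$, then $F(\lambda)$ is $(\delta-2n+2)$-generic.
\item If $\delta\geq n+1$, then $F(\lambda)$ is regular.
\item If $f=1$, then $F(\lambda)$ is $(\delta-n+1)$-generic.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $j\in\Z$, and let $\chi_a$ and $x^a$ be as in Definition \ref{def:generic}. Put $\tau_s=\omega^{\lambda^s}$, which is $\omega_f^{\xi_s}$ in the notation of \eqref{eq:hw}. Consider the points
\[
P_a=\pos_j(\chi_a),\qquad Q_s=\pos_j(\tau_s)\qquad(0\leq a,s\leq n-1).
\]

\emph{The $P_a$ are far apart.} Let $a\neq b$ and $c=x^a-x^b$. Genericity says that $\delta\leq|c_i|\leq p-1-\delta$ for all $i$. After exchanging $a$ and $b$ if necessary, $c_j\geq\delta$. Lemma \ref{lem:average} then gives
\[
p-1-\delta\geq\hat c_j\geq\frac{(p-1)\delta-(p-1-\delta)}{p}>\delta-1.
\]
Hence $\|P_a-P_b\|=\|\hat c_j\|>\delta-1$.

\emph{The $Q_s$ are far apart.} By \eqref{eq:hw} and Frobenius reciprocity, $F(\lambda)$ is a quotient of $\mathrm{Ind}_{B(k)}^{\GL_n(k)}\bigl(\prod_sz_s^{\xi_s}\bigr)$. The axiom therefore provides a lift $\rho$ of type $\bigoplus_s\tilde\tau_s$. Its twist $\rho\otimes\varepsilon^{1-n}$ has the same type and has Hodge--Tate weights in $[0,n-1]$. Since $\pos_j(\omega_1)=1$, Proposition \ref{prop:arcs} for this twist shows that each $P_a$ lies on one of the $n$ arcs $Q_s+[0,n-1]$. No arc contains two of the $n$ points $P_a$, because $\delta-1\geq n-1$. So we may renumber these points to get $P_s\in Q_s+[0,n-1]$ for every $s$. It follows that
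\[
\|Q_s-Q_{s'}\|\geq\|P_s-P_{s'}\|-(n-1)>\delta-n\qquad(s\neq s').
\]

\emph{Conclusion.} Now let $c=\lambda^s-\lambda^{s+h}$, where $0\leq s<s+h\leq n-1$. We have just shown that $\|\hat c_j\|>\delta-n$. All the $c_i$ lie in $[0,h(p-1)]$, so by Lemma \ref{lem:average}
\[
|c_j-\hat c_j|=\frac{|c_j-\hat c_{j+1}|}{p}<h.
\]
As $\|c_j\|$ is an integer, we get $\|c_j\|\geq\delta-n+1-h$. This proves (1), since $h\leq n-1$, and the case $h=1$ proves (2). If $f=1$ then $c$ is constant, so $c_j=\hat c_j$ and $\|c_j\|\geq\delta-n+1$. This proves (3).
\end{proof}

\begin{remark}
In \cite[Remark 10]{Enn19}, a comparison with the predicted set of weights leads Enns to identify $\delta-(n-1)$ as the best bound a theorem of this kind could give. He suggests that reaching it may require the exact Hodge--Tate weights of the lift. Part (3) attains this bound for $f=1$, using only the interval that contains them.
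\end{remark}

\section{Application}\label{sec:app}

We finish with the global form of the theorem, in the setting of \cite[\S3]{Enn19} and \cite[\S4.2.2]{LLHL}. Let $L$ be an imaginary CM field with maximal totally real subfield $L^+\neq\Q$. Suppose that $p$ is unramified in $L$ and that the places of $L^+$ above $p$ split in $L$. Fix a definite unitary group of rank $n$ over $L^+$ that splits over $L$ and is quasi-split at the finite places. For an irreducible representation $\bar r:G_L\to\GL_n(\Fpbar)$, let $W(\bar r)$ be the set of weights in which $\bar r$ is automorphic for this group, at a level unramified at $p$. After choosing a place $w$ of $L$ over each place $v\mid p$ of $L^+$, we write its members as $\bigotimes_{v\mid p}F(\lambda_v)$, where $F(\lambda_v)$ is a weight for the residue field of $L_w$.

\begin{corollary}
Let $\bigotimes_{v\mid p}F(\lambda_v)\in W(\bar r)$. Fix $v\mid p$, and suppose that $\bar r|_{G_{L_w}}$ is $\delta$-generic. If $\delta\geq2n-1$, then $F(\lambda_v)$ is $(\delta-2n+2)$-generic. If $L_w=\Q_p$ and $\delta\geq n$, then $F(\lambda_v)$ is $(\delta-n+1)$-generic.
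\end{corollary}

\begin{proof}
Hold the factors away from $v$ fixed, and consider the set of weights at $v$ that complete them to a member of $W(\bar r)$. By local-global compatibility at $p$, this set satisfies Axiom (WE) for $\bar r|_{G_{L_w}}$; see \cite[Proposition 12]{Enn19}, which draws on \cite[\S4.2]{LLHL}. Now apply Theorem \ref{thm:main}.
\end{proof}

\end{document}
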